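# Cardy algebras without semisimplicity or separability

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kong and Runkel proved a modular invariance criterion, and construction, uniqueness and existence theorems for Cardy algebras, over semisimple modular categories. We extend all four to finite modular categories that need not be semisimple, in any characteristic, with no separability or dimension hypothesis on the boundary algebra. In particular, a simple commutative symmetric Frobenius algebra is invariant under Lyubashenko's $S$-transformation if and only if it is Lagrangian. It follows that every indecomposable pivotal exact module category gives bulk correlators in all genera. For $u_q(\mathfrak{sl}_2)$ we exhibit a simple modular invariant algebra that is not the full centre of any special Frobenius algebra.

## 1. Introduction

### Known results

A Cardy algebra $(A|B,\iota)$ encodes the genus 0 and genus 1 constraints of an open-closed conformal field theory [Ko, KR]. It consists of a boundary algebra $A$ in a modular category $\mathcal C$, a modular invariant bulk algebra $B$ in $\mathcal C\boxtimes\overline{\mathcal C}\simeq\mathcal Z(\mathcal C)$, and a bulk-boundary map $\iota$. For **semisimple** $\mathcal C$ over $\mathbb C$, Kong and Runkel proved the following [KR, Thms. 3.4, 3.18, 3.21, 3.22].

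1. A haploid commutative symmetric Frobenius algebra $B$ is modular invariant if and only if $\dim B=\operatorname{Dim}\mathcal C$.
2. A special symmetric Frobenius algebra $A$ and its full centre $Z(A)$ form a Cardy algebra.
3. Every Cardy algebra with $B$ simple and $\dim A\ne0$ is of this form.
4. Every simple modular invariant commutative symmetric Frobenius algebra occurs in this way.

Without semisimplicity, the best results I know are these.

* Fuchs and Schweigert [FS1] showed that consistent systems of bulk correlators in all genera correspond to modular invariant commutative symmetric Frobenius algebras. Hopf-algebraic examples are in [FSS]. In [FS2] they proposed the full centre of any indecomposable pivotal module category as a bulk algebra, and verified the genus 0 constraints.
* Woike [Wo] constructed open-closed correlators in all genera from every **special** symmetric Frobenius algebra. He also showed that these exhaust the systems satisfying a further bulk-boundary compatibility.
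* Shimizu and Yadav [SY2], extending [DMNO] and using [CSZ, OU], showed that Lagrangian algebras in $\mathcal Z(\mathcal C)$ correspond to indecomposable exact module categories. They determined which of these algebras are symmetric Frobenius. That theorem does not concern modular invariance or the Cardy condition.

### New results

The field $k$ is algebraically closed, of any characteristic. From now on, modular categories are not assumed semisimple. Let $\chi_B$ be the one-point torus function of an algebra $B$, and $\mathcal S$ Lyubashenko's transformation (§4).

**Theorem A.** *Let $B$ be a simple commutative symmetric Frobenius algebra in a modular category $\mathcal D$. The following are equivalent.*

* *(a) $B$ is modular invariant: $\mathcal S\chi_B=\chi_B$.*
* *(b) $\mathcal S\chi_B$ is a scalar multiple of $\chi_B$.*
* *(c) $B$ is Lagrangian: $\operatorname{FPdim}(B)^2=\operatorname{FPdim}\mathcal D$.*

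The next theorem holds for every spherical finite tensor category (§2), in particular for every modular category. Cardy algebras in this generality are defined in §5, where we check that the definition agrees with [KR] in their setting.

**Theorem B.** *Let $\mathcal C$ be a spherical finite tensor category.*

1. *For every simple symmetric Frobenius algebra $A$ in $\mathcal C$, there is a unique Frobenius form on $Z(A)$ making $(A|Z(A),\iota_A)$ a Cardy algebra.*
2. *If $(A|B,\iota)$ is a Cardy algebra with $B$ simple and $A\neq0$, then $A$ is simple and $(A|B,\iota)\cong(A|Z(A),\iota_A)$. Here modular invariance of $B$ follows from the other axioms.*
3. *Every simple modular invariant commutative symmetric Frobenius algebra in $\mathcal Z(\mathcal C)$ is the bulk algebra of a Cardy algebra with $A$ simple.*

**Corollary C.** *Let $\mathcal C$ be modular. The full centre gives a bijection between*

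* *equivalence classes of indecomposable exact $\mathcal C$-module categories admitting a pivotal structure, and*
* *isomorphism classes of simple algebras in $\mathcal C\boxtimes\overline{\mathcal C}$ underlying a consistent system of bulk correlators in all genera, in the sense of [FS1].*

The last theorem shows that the passage from special to simple algebras is necessary, and that simplicity cannot be replaced by the haploid condition $\operatorname{Hom}(\mathbf 1,B)=k$.

**Theorem D.** *Let $\mathcal C=\operatorname{Rep}u_q(\mathfrak{sl}_2)$ over $\mathbb C$, with $q$ of odd order $\ell\geq3$. Then $\mathcal C\boxtimes\overline{\mathcal C}$ contains modular invariant commutative symmetric Frobenius algebras $B$ and $B'$ such that:*

1. *$B$ is simple, but is not the full centre of any separable algebra in $\mathcal C$, hence not of any special one;*
2. *$B'$ is haploid but not simple.*

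To my knowledge, Theorem A, parts 1 and 2 of Theorem B, and Theorem D are new. Given these, part 3 of Theorem B could be deduced from [SY2]; we give a direct proof. The all-genus conclusion concerns the bulk sector. I do not construct higher-genus open-closed correlators for non-special algebras.

The proofs in [KR] use Casimir idempotents, which require separability. Without it, Casimir operators need not be multiples of idempotents. The key point (Proposition 3.2) is that on suitable projective objects they still have the correct image.

## 2. Conventions and quoted results

We use [EGNO] for finite tensor categories. In such a category the projective objects are the injective objects, and they form a tensor ideal. We suppress associators and pivotal isomorphisms. For objects, $XY$ means $X\otimes Y$. For morphisms, juxtaposition is composition and binds more tightly than $\otimes$, and $1$ denotes an identity. The duality morphisms are

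$$\mathrm{ev}_X:X^*X\to\mathbf 1,\quad \mathrm{coev}_X:\mathbf 1\to XX^*,\quad \widetilde{\mathrm{ev}}_X:XX^*\to\mathbf 1,\quad\widetilde{\mathrm{coev}}_X:\mathbf 1\to X^*X.$$

In a ribbon category put $M_{X,Y}=c_{Y,X}c_{X,Y}$, so that $\theta_{XY}=M_{X,Y}(\theta_X\otimes\theta_Y)$.

An object $V$ of the Drinfeld centre $\mathcal Z(\mathcal C)$ has a half-braiding $\sigma^V_X:VX\to XV$. We omit the forgetful functor from the notation. For braided $\mathcal C$, put $X^+=(X,c_{X,-})$ and $X^-=(X,c_{-,X}^{-1})$. A finite ribbon category is *modular* if

$$\mathcal C\boxtimes\overline{\mathcal C}\to\mathcal Z(\mathcal C),\qquad X\boxtimes Y\mapsto X^+Y^-,$$

is an equivalence. This agrees with the other usual definitions [Sh1].

**Modified traces.** We call a pivotal finite tensor category *spherical* if it has a nondegenerate two-sided modified trace. This is a family of linear forms $t_P$ on $\operatorname{End}(P)$, for $P$ projective, such that:

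* $t(fg)=t(gf)$ for morphisms between projectives;
* $t_{PX}=t_P\circ\operatorname{ptr}_r$ and $t_{XP}=t_P\circ\operatorname{ptr}_l$, where $\operatorname{ptr}$ is the partial trace over $X$;
* $(h,f)\mapsto t_P(hf)$ is a perfect pairing of $\operatorname{Hom}(X,P)$ with $\operatorname{Hom}(P,X)$ for every $X$.

Modular categories are unimodular and ribbon, hence spherical [GKP].

If $\mathcal C$ is spherical, then $\mathcal Z(\mathcal C)$ is modular for the induced pivotal structure (compare [Sh2]). Indeed, it is factorizable [EGNO, Prop. 8.6.3]. For projective $P\in\mathcal Z(\mathcal C)$ and $g\in\operatorname{End}_{\mathcal C}(P)$, apply $t$ to $(g\otimes1)\sigma^P_P=\sigma^P_P(1\otimes g)$. By nondegeneracy, the left and right twists agree on projectives, hence everywhere.

**Frobenius algebras.** A Frobenius algebra is an algebra $(A,m,\eta)$ with a form $\varepsilon:A\to\mathbf 1$ such that $\beta=\varepsilon m$ is nondegenerate. With $\gamma:\mathbf 1\to AA$ the copairing,

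$$\Delta=(m\otimes1)(1\otimes\gamma)=(1\otimes m)(\gamma\otimes1),\qquad m=(\beta\otimes1)(1\otimes\Delta).$$

For a left module $(N,\rho)$, the map $\delta_N=(1\otimes\rho)(\gamma\otimes1):N\to AN$ is a monomorphism of modules. Free modules are cofree:

$$\operatorname{Hom}_A(N,AY)\cong\operatorname{Hom}(N,Y),\qquad F\mapsto(\varepsilon\otimes1)F,\tag{1}$$

with inverse $v\mapsto(1\otimes v)\delta_N$. The analogous statement holds for bimodules.

In a pivotal category, $A$ is *symmetric* if there is an isomorphism $\Phi:A\to A^*$ with $\mathrm{ev}_A(\Phi\otimes1)=\beta=\widetilde{\mathrm{ev}}_A(1\otimes\Phi)$. Both partial traces over $A$ can then be computed using $\beta$ and $\gamma$. For any algebra $A$, the dual $A^*$ is a bimodule, whose actions $l,r$ satisfy

$$\eta^*r=\mathrm{ev}_A,\qquad\eta^*l=\widetilde{\mathrm{ev}}_A.\tag{2}$$

Symmetric Frobenius forms correspond to bimodule isomorphisms $A\to A^*$. A commutative Frobenius algebra in a ribbon category is symmetric if and only if its twist is trivial [FFRS, Prop. 2.25].

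A nonzero algebra is *simple* if it has no nonzero proper two-sided ideal. A simple commutative algebra $B$ is a simple module over itself, so it is haploid. A $B$-module $(N,\rho)$ is *local* if $\rho M_{B,N}=\rho$.

**Full centres.** Let $A$ be an algebra in a finite tensor category $\mathcal C$, let $(N,l,r)$ be a bimodule, and let $V\in\mathcal Z(\mathcal C)$. Write $\sigma=\sigma^V_A$. Then $VN$ is a bimodule with actions $(1\otimes l)(\sigma^{-1}\otimes1)$ and $1\otimes r$. This makes ${}_A\mathcal C_A$ a module category over $\mathcal Z(\mathcal C)$.

A morphism $f:V\to N$ in $\mathcal C$ is *central* if $r(f\otimes1)=l(1\otimes f)\sigma$. Restriction along $1\otimes\eta$ gives the first of the bijections

$$\operatorname{Hom}_{A|A}(VA,N)\cong\operatorname{Cen}(V,N)\cong\operatorname{Hom}_{\mathcal Z(\mathcal C)}(V,\Gamma N).\tag{3}$$

Here $\Gamma$ is the right adjoint of the exact functor $V\mapsto VA$. Write $\iota_N:\Gamma N\to N$ for the universal central morphism.

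The *full centre* is $Z(A)=\Gamma A$. It is a commutative algebra, and composition with $\iota_A$ identifies algebra maps $B\to Z(A)$ with central algebra maps $B\to A$ [Da]. Since $\Gamma$ is lax monoidal, each $\Gamma N$ is a $Z(A)$-module.

We use three structural results.

**(Q1)** An algebra in a finite tensor category is exact, meaning that its modules form an exact module category, if and only if it is a finite product of simple algebras [CSZ, Thm. 7.1].

**(Q2)** For simple $A$, the category ${}_A\mathcal C_A$ is a finite tensor category. The functor $V\mapsto VA$ is Schauenburg's equivalence $\mathcal Z(\mathcal C)\simeq\mathcal Z({}_A\mathcal C_A)$ followed by the forgetful functor, so it is a surjective tensor functor. Consequently it preserves projectives, and every bimodule is a quotient of some $VA$. See (Q1), [Sc] and [EGNO, Thm. 6.1.16, Cor. 7.13.11, §7.16].

**(Q3)** For a simple commutative algebra $B$ in a modular category $\mathcal D$, the local modules form a finite tensor category of Frobenius–Perron dimension $\operatorname{FPdim}\mathcal D/\operatorname{FPdim}(B)^2$ [SY1]. Thus $B$ is Lagrangian if and only if every local module is a direct sum of copies of $B$. The full centre of a simple algebra is simple and Lagrangian [SY2, §4.1].

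## 3. The Casimir operator

Let $A$ be a Frobenius algebra in a finite tensor category $\mathcal C$, let $N$ be a bimodule, and let $V\in\mathcal Z(\mathcal C)$. For $g:V\to N$ in $\mathcal C$, define

$$\Pi(g)=l(1\otimes r)(1\otimes g\otimes1)(\sigma\otimes1)(1_V\otimes\gamma):V\to N.$$

In vector spaces, with $\gamma=\sum x_i\otimes x^i$, this is the classical Higman map $n\mapsto\sum x_inx^i$. Naturality of the half-braiding gives

$$(\sigma\otimes1)(1_V\otimes\gamma)=(1\otimes\sigma^{-1})(\gamma\otimes1_V).\tag{4}$$

**Lemma 3.1.** *The morphism $\Pi(g)$ is central. Under (3), the image of $\Pi$ consists of those bimodule maps $VA\to N$ that extend along $1_V\otimes\Delta:VA\to VAA$.*

*Proof.* The map $\sigma\otimes1$ is a bimodule isomorphism from $VAA$ to the free bimodule $AVA$. So the bimodule maps $VAA\to N$ are exactly the maps $l(1\otimes r)(1\otimes g\otimes1)(\sigma\otimes1)$. Restricting such a map along the bimodule map $1\otimes\Delta$, and then along $1\otimes\eta$, gives $\Pi(g)$. ∎

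**Proposition 3.2.** *Suppose $A$ is simple. Let $V,W\in\mathcal Z(\mathcal C)$ with $W^*V$ projective. Then every central morphism $V\to WA$ is of the form $\Pi(g)$.*

*Proof.* By Lemma 3.1, we must show that restriction

$$\operatorname{Hom}_{A|A}(VAA,WA)\to\operatorname{Hom}_{A|A}(VA,WA)$$

is surjective. Put $P=W^*V$. By duality, this map is the restriction

$$\operatorname{Hom}_{A|A}(PAA,A)\to\operatorname{Hom}_{A|A}(PA,A)$$

along the monomorphism $1_P\otimes\Delta$. By (Q2), $PA$ is a projective object of the finite tensor category ${}_A\mathcal C_A$. It is therefore injective, and $1_P\otimes\Delta$ splits. ∎

## 4. Modular invariance

### 4.1 Definition

Let $\mathcal D$ be modular, and let $\mathbb L=\int^X XX^*$, with structure maps $j_X:XX^*\to\mathbb L$. We recall the following from [Ly].

The object $\mathbb L$ is a self-dual Hopf algebra, with counit given by $\varepsilon_{\mathbb L}j_X=\widetilde{\mathrm{ev}}_X$. It has a nonzero two-sided integral $\Lambda:\mathbf 1\to\mathbb L$. Define $w_X:X\mathbb LX^*\to\mathbb L$ by $w_X(1\otimes j_Y\otimes1)=j_{XY}$. The product of $\mathbb L$ is given by $\mu(j_X\otimes1)=w_X(1\otimes c_{X^*,\mathbb L})$, so the integral property reads

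$$w_X(1\otimes\Lambda\otimes1)=\Lambda\,\widetilde{\mathrm{ev}}_X.\tag{5}$$

Define $\mathcal Q$, $\mathcal S$ and $\mathcal T$ by

$$\mathcal Q(j_X\otimes j_Y)=(j_X\otimes j_Y)(1\otimes M_{X^*,Y}\otimes1),$$

$$\mathcal S=(\varepsilon_{\mathbb L}\otimes1)\mathcal Q(1\otimes\Lambda),\qquad\mathcal Tj_X=j_X(\theta_X\otimes1).$$

Then $\mathcal S$ is invertible, and $(\mathcal{ST})^3=\zeta\mathcal S^2$ for some $\zeta\in k^\times$. We scale $\Lambda$ in the unique way that gives

$$(\mathcal{ST})^3=\mathcal S^2.\tag{6}$$

For $\mathcal D=\mathcal C\boxtimes\overline{\mathcal C}$ this is the usual normalisation, in which the anomalies of the two factors cancel.

For an algebra $B$, put

$$\chi_B=j_B(m\otimes1)(1\otimes\mathrm{coev}_B):B\to\mathbb L.$$

Call $B$ *modular invariant* if $\theta_B=1$ and $\mathcal S\chi_B=\chi_B$. This is invariance of the one-point torus correlator. It is the condition of [KR, Def. 3.1] in the semisimple case, and the condition defining modular Frobenius algebras in [FS1].

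### 4.2 Reformulation by averaging

Fix a modified trace $t$ on $\mathcal D$. For projective $P$, choose bases $u_a$ of $\operatorname{Hom}(\mathbf 1,P)$ and $v_a$ of $\operatorname{Hom}(P,\mathbf 1)$ with $t_P(u_av_b)=\delta_{ab}$. Put

$$\lambda_P=\sum_a u_av_a.\tag{7}$$

By cyclicity of $t$ this is natural in $P$. It therefore extends uniquely to a natural endomorphism $\lambda$ of $\mathrm{id}_{\mathcal D}$, and $\lambda\neq0$. Every object is a quotient of a projective, so each $\lambda_Y$ factors through a direct sum of copies of $\mathbf 1$. (This is a familiar form of the cointegral of $\mathbb L$.)

For the rest of §4, let $B$ be a commutative symmetric Frobenius algebra. For a left $B$-module $(N,\rho)$ and $u\in\operatorname{End}_{\mathcal D}(N)$, put

$$\operatorname{Av}(u)=\rho(1\otimes u)\delta_N\in\operatorname{End}_B(N).$$

Averaging commutes with composition by module maps on either side. Moreover, $\operatorname{Av}(\theta_N)$ and $\operatorname{Av}(\lambda_N)$ are natural in the module $N$.

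**Proposition 4.1.** *For $z\in k$, we have $\mathcal S\chi_B=z\chi_B$ if and only if $\operatorname{Av}(\theta_N)=z\operatorname{Av}(\lambda_N)$ for all $B$-modules $N$.*

*Proof.* Let $g=(g_Y:UY\to Y)_Y$ be a natural family. Define $\hat g:U\mathbb L\to\mathbb L$ by $\hat g(1\otimes j_Y)=j_Y(g_Y\otimes1)$, and put

$$\Psi(g)=\hat g(1\otimes\Lambda):U\to\mathbb L.$$

The map $\Psi$ is linear and natural in $U$. For $U=XX^*$ consider the families

$$h^X_Y=(\widetilde{\mathrm{ev}}_X\otimes1)(1\otimes M_{X^*,Y}),\qquad g^X_Y=(\widetilde{\mathrm{ev}}_X\otimes1)(1\otimes\lambda_{X^*Y}).$$

*Step 1: $\Psi$ is bijective.* By definition, $\Psi(h^X)=\mathcal Sj_X$. The $h^X$ are dinatural in $X$, so they define a family $h$ with $U=\mathbb L$ and $\Psi(h)=\mathcal S$. Since $\mathcal S$ is invertible, naturality shows that $\Psi$ is surjective for every $U$. Its source is isomorphic to $\operatorname{Hom}(U\mathbb L,\mathbf 1)$, which has the same dimension as $\operatorname{Hom}(U,\mathbb L)$.

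*Step 2: after rescaling $t$, we have $\Psi(g^X)=j_X$.* Define $\bar\lambda:\mathbb L\to\mathbf 1$ by $\bar\lambda j_Y=\widetilde{\mathrm{ev}}_Y(\lambda_Y\otimes1)$. Since $\lambda_Y$ factors through copies of $\mathbf 1$, dinaturality gives

$$j_Y(\lambda_Y\otimes1)=j_{\mathbf 1}\bar\lambda j_Y.\tag{8}$$

By (5) and a zigzag identity, $\Psi(g^X)=G(1_X\otimes\Lambda\otimes1_{X^*})$, where

$$G=\hat g^X(1_{XX^*}\otimes w_X)(1_X\otimes\widetilde{\mathrm{coev}}_X\otimes1_{\mathbb LX^*}).$$

Naturality of $\lambda$ gives $g^X_{XY}(1_X\otimes\widetilde{\mathrm{coev}}_X\otimes1_Y)=1_X\otimes\lambda_Y$. With (8), this yields

$$G(1\otimes j_Y\otimes1)=w_X\big(1\otimes j_Y(\lambda_Y\otimes1)\otimes1\big)=j_X(1\otimes\bar\lambda j_Y\otimes1).$$

Hence $\Psi(g^X)=(\bar\lambda\Lambda)\,j_X$. The scalar $\bar\lambda\Lambda$ is nonzero by Step 1, because $g^{\mathbf 1}=\lambda\ne0$. We fix the scale of $t$ in this section by $\bar\lambda\Lambda=1$; the proposition refers to this choice.

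*Step 3.* We have $\chi_B=j_B(1\otimes\Phi)\Delta$, and $\delta_{BY}=\Delta\otimes1$ on the free module $BY$. Steps 1 and 2 therefore give

$$\mathcal S\chi_B=\Psi\big(Y\mapsto(\varepsilon\otimes1)\operatorname{Av}(M_{B,Y})\big),\qquad\chi_B=\Psi\big(Y\mapsto(\varepsilon\otimes1)\operatorname{Av}(\lambda_{BY})\big).$$

By Step 1 and (1), the equation $\mathcal S\chi_B=z\chi_B$ is equivalent to $\operatorname{Av}(M_{B,Y})=z\operatorname{Av}(\lambda_{BY})$ for all $Y$.

Precompose with the module automorphism $1\otimes\theta_Y$. Since $\theta_B=1$, we have $M_{B,Y}(1\otimes\theta_Y)=\theta_{BY}$. Every $v:BY\to\mathbf 1$ satisfies $v(1\otimes\theta_Y)=v(\theta_B\otimes1)=v$, so $\lambda_{BY}(1\otimes\theta_Y)=\lambda_{BY}$. This proves the equivalence for free modules. Every module is a quotient of a free one. ∎

### 4.3 The two images

**Lemma 4.2.** *If $B$ is simple, the image of $\operatorname{Av}(\lambda_N)$ is a direct sum of copies of $B$. It is nonzero for some $N$.*

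*Proof.* For $u:\mathbf 1\to N$ and $v:N\to\mathbf 1$, we have $\operatorname{Av}(uv)=\tilde u\tilde v$, where

$$\tilde u=\rho(1\otimes u):B\to N,\qquad\tilde v=(1\otimes v)\delta_N:N\to B$$

are module maps. So $\operatorname{Av}(\lambda_N)$ factors through some $B^{\oplus n}$. The first claim follows because $B$ is a simple module.

Now take $N=BP$, where $P$ is the projective cover of $\mathbf 1$. This module surjects onto $B$ and is projective in $\mathcal D$, so (7) applies. By freeness and (1), the $\tilde u_a$ and the $\tilde v_a$ are bases of $\operatorname{Hom}_B(B,N)$ and $\operatorname{Hom}_B(N,B)$, with $n\geq1$ elements each. Since $B$ is simple, $\operatorname{Av}(\lambda_N)$ is an epimorphism onto $B^{\oplus n}$ followed by a monomorphism. It is therefore nonzero. ∎

For normalised-special $B$, the morphism $\operatorname{Av}(\theta_N)\theta_N^{-1}$ is the projector onto local modules of Kirillov and Ostrik [KO]. The next lemma replaces that fact.

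**Lemma 4.3.** *The image of $\operatorname{Av}(\theta_N)$ is a local module. If $B$ is simple and $N=BY$ with $Y$ projective, this image contains every local submodule of $N$.*

*Proof.* Make $N$ a bimodule with $l=\rho$ and $r=\rho c_{N,B}$. Apply §3 to the algebra $B$ in $\mathcal D$, with $V=X^-$ and hence $\sigma=c_{B,X}^{-1}$. A morphism $f:X^-\to N$ is central if and only if

$$\rho M_{B,N}(1\otimes f)=\rho(1\otimes f).\tag{9}$$

By (4) and the identity $\theta_N\rho=\rho M_{B,N}(1\otimes\theta_N)$,

$$\Pi(g)=\rho(1\otimes\rho M_{B,N})(\gamma\otimes g)=\operatorname{Av}(\theta_N)\,\theta_N^{-1}g.\tag{10}$$

Take $X=N$ and $g=\theta_N$. By Lemma 3.1, the module map $\operatorname{Av}(\theta_N)$ satisfies (9). So its image is local.

Now let $B$ be simple and $N=BY$ with $Y$ projective. Commutativity gives $r=(m\otimes1)(1\otimes c_{Y,B})$. Hence $c_{Y,B}:Y^+B\to N$ is an isomorphism of bimodules.

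Let $K\subset N$ be a local submodule. Choose a projective $X\in\mathcal D$ and $f:X\to N$ with image $K$. By (9), $f:X^-\to N$ is central. Since $\mathcal D$ is modular, $(Y^+)^*X^-$ corresponds to $Y^*\boxtimes X$ and is projective in $\mathcal Z(\mathcal D)$. Proposition 3.2 gives $f=\Pi(g)$ for some $g$. By (10), $K$ lies in the image of $\operatorname{Av}(\theta_N)$. ∎

### 4.4 Proof of Theorem A

Clearly (a) implies (b).

**(b) implies (c).** Let $K$ be a local module. Embed the object $K$ in a projective $Y$. Then $K\xrightarrow{\delta_K}BK\to BY$ embeds the module $K$ in $N=BY$. By Lemma 4.3 and Proposition 4.1,

$$K\subset\operatorname{im}\operatorname{Av}(\theta_N)\subset\operatorname{im}\operatorname{Av}(\lambda_N).$$

By Lemma 4.2, $K$ is a direct sum of copies of $B$. Now apply (Q3).

**(c) implies (a).** Consider the natural endomorphisms $\nu$ of the identity functor on $B$-modules for which the image of every $\nu_N$ is a direct sum of copies of $B$. We claim that they form a space of dimension at most one.

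Such a $\nu$ is determined by its values on indecomposable projective modules. It vanishes on all of these except possibly the projective cover $Q$ of the simple module $B$. There it factors through the projection $Q\to B$. By (1), projective $B$-modules are injective, so $Q$ has simple socle and $\dim\operatorname{Hom}_B(B,Q)\leq1$. This proves the claim.

By Lemma 4.2, $\operatorname{Av}(\lambda)$ is a nonzero element of this space. By Lemma 4.3 and (Q3), $\operatorname{Av}(\theta)$ also belongs to it. Thus $\mathcal S\chi_B=z\chi_B$ for some $z$, by Proposition 4.1.

Step 3 of that proposition and $\operatorname{Av}(\lambda)\neq0$ show that $\chi_B\ne0$. Hence $z\ne0$, since $\mathcal S$ is invertible. Finally, $\mathcal T\chi_B=\chi_B$ because $\theta_B=1$. Applying (6) to $\chi_B$ gives $z^3=z^2$, so $z=1$. ∎

## 5. Cardy algebras

### 5.1 Definition

Let $\mathcal C$ be spherical and put $\mathcal Z=\mathcal Z(\mathcal C)$. Fix modified traces $t$ on $\mathcal C$ and $t'$ on $\mathcal Z$. In this section $P$ denotes a projective object of $\mathcal Z$. It is also projective in $\mathcal C$, by (Q2) with $A=\mathbf 1$.

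For $V\in\mathcal Z$ and $g\in\operatorname{Hom}_{\mathcal C}(P,V)$, define $\langle g\rangle\in\operatorname{Hom}_{\mathcal Z}(P,V)$ by

$$t'_P(h\langle g\rangle)=t_P(hg)\qquad\text{for all }h\in\operatorname{Hom}_{\mathcal Z}(V,P).$$

Cyclicity and the partial trace property give

$$\langle ugv\rangle=u\langle g\rangle v,\qquad\langle g\otimes1_W\rangle=\langle g\rangle\otimes1_W,\tag{11}$$

for $W\in\mathcal Z$ and morphisms $u,v$ of $\mathcal Z$, where $v$ has projective source.

**Definition 5.1.** A *Cardy algebra* $(A|B,\iota)$ consists of

* a symmetric Frobenius algebra $A$ in $\mathcal C$,
* a modular invariant commutative symmetric Frobenius algebra $B$ in $\mathcal Z$, and
* a central algebra map $\iota:B\to A$,

satisfying the *Cardy condition*

$$\Pi(f)=\iota\,\langle\iota^\dagger f\rangle\qquad\text{for all projective }P\in\mathcal Z\text{ and }f\in\operatorname{Hom}_{\mathcal C}(P,A).\tag{12}$$

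Here $\iota^\dagger:A\to B$ is defined by $\beta_B(\iota^\dagger\otimes1)=\beta_A(1\otimes\iota)$. An isomorphism of Cardy algebras is a pair of Frobenius algebra isomorphisms compatible with the maps $\iota$.

The two sides of (12) are the open and closed channels of the annulus. Rescaling $t$ or $t'$ is absorbed by rescaling $\varepsilon_B$. Since $\iota$ is unital,

$$\varepsilon_B\iota^\dagger=\varepsilon_A.\tag{13}$$

**Comparison with [KR].** Suppose $\mathcal C$ is semisimple and modular over $\mathbb C$. We use the notation of [KR, §2.4]: $T$ is the forgetful functor, $R$ its two-sided adjoint, and $\hat\delta,\hat\rho,\check\delta,\check\rho$ the units and counits. Their centre condition is centrality of $\iota$. By the proof of [KR, Lemma 3.13], their Cardy condition is

$$\iota_{\text{cl-op}}\,\check\rho\,R(\iota^\dagger)=P^l_{R(A)},$$

where $P^l_{R(A)}$ is the Casimir operator of the algebra $R(A)$. Precompose with the mate $P\to R(A)$ of $f$, and take mates again.

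The left side becomes $\iota\,\check\rho R(\iota^\dagger f)\hat\delta$. For simple $P$ and $g\in\operatorname{End}_{\mathcal C}(P)$, their formulas give $\check\rho R(g)\hat\delta=\operatorname{Dim}\mathcal C\cdot\operatorname{tr}(g)/\dim P$. Hence $\check\rho R(g)\hat\delta=\langle g\rangle$ in general, with $t=\operatorname{tr}$ and $t'=\operatorname{tr}/\operatorname{Dim}\mathcal C$.

The right side becomes $\Pi(f)$. Indeed, $\hat\rho:TR(A)\to A$ is an algebra map, and it carries copairing to copairing because $\hat\rho\hat\rho^\dagger=\hat\rho\check\delta=1$ [KR, Lemma 2.28]. So the two definitions agree.

Definition 5.1 follows the second form of the definition in [KR, Def. 3.14], whose loop involves only $A$. The first form, with $P^l_{R(A)}$, relies on $R(\mathbf 1)$ being special, which fails without semisimplicity.

### 5.2 Three lemmas

**Lemma 5.2.** *For every algebra $A$ in $\mathcal C$, the object $\Gamma(A^*)$ has trivial twist.*

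*Proof.* Let $f:V\to A^*$ be central, with dual $f^*:A\to V^*$. Compose the centrality equation with $\eta^*$. By (2),

$$\mathrm{ev}_A(f\otimes1)=\widetilde{\mathrm{ev}}_A(1\otimes f)\sigma.$$

By naturality of the half-braiding, the right side equals

$$\mathrm{ev}_V(f^*\otimes1)\sigma=\mathrm{ev}_V\,c_{V,V^*}(1\otimes f^*)=\widetilde{\mathrm{ev}}_V(\theta_V^{-1}\otimes f^*)=\mathrm{ev}_A(f\theta_V^{-1}\otimes1).$$

Thus $f\theta_V=f$. Take $f=\iota_{A^*}$ and use its universal property. ∎

**Lemma 5.3.** *Let $A$ be Frobenius, $f:V\to A$ arbitrary and $e:W\to A$ central. Then $\Pi(m(f\otimes e))=m(\Pi(f)\otimes e)$.*

*Proof.* By (4) and centrality of $e$,

$$(1\otimes m(e\otimes1))(\sigma^W_A\otimes1)(1_W\otimes\gamma)=(1\otimes m)(\gamma\otimes e).$$

Substitute this into the definition of $\Pi(m(f\otimes e))$, using associativity and $\sigma^{VW}_A=(\sigma^V_A\otimes1)(1\otimes\sigma^W_A)$. ∎

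**Lemma 5.4.** *Let $A$ be simple symmetric Frobenius, and let $f:P\to A$. If $\Pi(f)=0$, then $\langle\varepsilon_Af\rangle=0$.*

*Proof.* For $g:A\to P$ in $\mathcal C$, put

$$\Pi'(g)=(1_P\otimes\beta)(\sigma^{-1}\otimes1)(1\otimes g\otimes1)(\Delta\otimes1)\Delta:A\to P,$$

$$u=(1\otimes g)\Delta m(f\otimes1):PA\to AP.$$

From $\Delta f=(m\otimes1)(f\otimes\gamma)$ we get $\Pi'(g)f=\operatorname{ptr}_r(\sigma^{-1}u)$. By (4),

$$\Pi(f)=m\big(1\otimes m(f\otimes1)\sigma^{-1}\big)(\gamma\otimes1).$$

Writing the outer $m$ as $(\beta\otimes1)(1\otimes\Delta)$ gives $g\Pi(f)=\operatorname{ptr}_l(u\sigma^{-1})$. Therefore

$$t_P(\Pi'(g)f)=t_{PA}(\sigma^{-1}u)=t_{AP}(u\sigma^{-1})=t_P(g\Pi(f)).\tag{14}$$

Let $h:\mathbf 1\to P$ be a morphism in $\mathcal Z$. By (Q2), the bimodule epimorphism $1_P\otimes m:PAA\to PA$ splits. So $h\otimes1_A=(1\otimes m)s$ for some bimodule map $s:A\to PAA$. The bimodule $APA$ is cofree, so

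$$(\sigma\otimes1)s=(1\otimes g\otimes1)(\Delta\otimes1)\Delta$$

for some $g:A\to P$. Applying $1\otimes\varepsilon_A$ to $h\otimes1_A=(1\otimes m)s$ gives $h\varepsilon_A=\Pi'(g)$.

If $\Pi(f)=0$, then (14) gives $t_P(h\varepsilon_Af)=0$ for every $h$. This says that $\langle\varepsilon_Af\rangle=0$. ∎

### 5.3 Proof of Theorem B

**Part 1.** Put $B=Z(A)$ and $\iota=\iota_A$. By (Q3), $B$ is simple and Lagrangian. Since $A\cong A^*$ as bimodules, Lemma 5.2 gives $\theta_B=1$.

For $f:P\to A$, the central morphism $\Pi(f)$ factors uniquely as $\iota\,p(f)$. The resulting linear map

$$p:\operatorname{Hom}_{\mathcal C}(P,A)\to\operatorname{Hom}_{\mathcal Z}(P,B)$$

is natural in $P$. It is surjective by Proposition 3.2 with $W=\mathbf 1$.

By Lemma 5.4 and (11), the rule $p(f)\mapsto\langle\varepsilon_Af\rangle$ is a well-defined map $\operatorname{Hom}_{\mathcal Z}(P,B)\to\operatorname{Hom}_{\mathcal Z}(P,\mathbf 1)$, natural in $P$. The Yoneda functor restricted to projectives is fully faithful. So there is a unique $\varepsilon_B:B\to\mathbf 1$ in $\mathcal Z$ with

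$$\varepsilon_B\,p(f)=\langle\varepsilon_Af\rangle\qquad\text{for all }P\text{ and }f.\tag{15}$$

To see that $\varepsilon_B\neq0$, choose a monomorphism $h:\mathbf 1\to P$ in $\mathcal Z$. Then $h\varepsilon_A\neq0$, so $t_P(h\varepsilon_Af)\ne0$ for some $f$, and $\langle\varepsilon_Af\rangle\neq0$.

The pairing $\beta_B=\varepsilon_Bm_B$ thus induces a nonzero module map $B\to B^*$. This map is injective by simplicity, and bijective by comparing lengths. So $B$ is Frobenius. It is symmetric because $\theta_B=1$, and modular invariant by Theorem A.

Lemma 5.3 gives $m_B(p(f)\otimes1_B)=p(m(f\otimes\iota))$. By (15) and (11),

$$\beta_B(p(f)\otimes1)=\langle\beta_A(f\otimes\iota)\rangle=\langle\beta_B(\iota^\dagger f\otimes1)\rangle=\beta_B(\langle\iota^\dagger f\rangle\otimes1).$$

Hence $p(f)=\langle\iota^\dagger f\rangle$, which is (12). Conversely, for any Frobenius form on $B$, conditions (12) and (13) imply (15). So the form is unique.

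**Part 2.** We do not use modular invariance of $B$.

Let $I\subsetneq A$ be an ideal, with quotient map $\pi:A\to A/I$. The central algebra map $\pi\iota$ corresponds to an algebra map $B\to Z(A/I)$. This map is nonzero, hence injective since $B$ is simple. Thus $\pi\iota v=0$ implies $v=0$, for every morphism $v$ in $\mathcal Z$ with target $B$.

Let $f:P\to A$ have image in $I$. Then $\Pi(f)$ also has image in $I$. By (12), $\pi\iota\langle\iota^\dagger f\rangle=0$, so $\langle\iota^\dagger f\rangle=0$. By (11) and (13), $\langle\varepsilon_Af\rangle=0$.

Choose a monomorphism $h:\mathbf 1\to P$ in $\mathcal Z$. We have shown that $t_P(h\,\varepsilon_A|_I\,f)=0$ for all $f:P\to I$. Nondegeneracy of $t$ gives $\varepsilon_A|_I=0$. As $I$ is an ideal, $\beta_A$ vanishes on $I\otimes A$, so $I=0$. Therefore $A$ is simple.

Write $\iota=\iota_A\phi$, where $\phi:B\to Z(A)$ is an algebra map. It is injective because $B$ is simple. Condition (12) says that

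$$p(f)=\phi\langle\iota^\dagger f\rangle.$$

Since $p$ is surjective for every projective $P$, the map $\phi$ is an epimorphism, hence an isomorphism. By (13), the form $\varepsilon_B\phi^{-1}$ satisfies (15), so it is the form constructed in part 1. Thus $(1_A,\phi)$ is the required isomorphism. In particular, $B$ is modular invariant.

**Part 3.** By Theorem A, $B$ is Lagrangian. Regard $B$ as an algebra in $\mathcal C$ and choose a simple quotient $\pi:B\to A$. This follows [KR], where $A$ is a direct summand; compare also [OU, Thm. 5.13].

Commutativity of $B$ and naturality of its half-braiding show that $\pi$ is central. It induces an injective algebra map $B\to Z(A)$. Both algebras are Lagrangian, so they have the same Frobenius–Perron dimension, and the map is an isomorphism.

The $B$-module $(N,\rho)=\Gamma(A^*)$ is nonzero by (Q2), and has trivial twist by Lemma 5.2. Since also $\theta_B=1$,

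$$\rho M_{B,N}=\rho\,\theta_{BN}=\theta_N\rho=\rho.$$

So $N$ is local, and $N\cong B^{\oplus n}$ with $n\ge1$. Hence

$$\operatorname{Hom}_{A|A}(A,A^*)\cong\operatorname{Hom}_{\mathcal Z}(\mathbf 1,N)\neq0.$$

A nonzero bimodule map $A\to A^*$ is injective by simplicity, and bijective by comparing lengths. So $A$ is symmetric Frobenius, and part 1 applies.

The resulting form on $Z(A)\cong B$ is a nonzero multiple of the given one, because $\operatorname{Hom}(B,\mathbf 1)\cong\operatorname{Hom}(\mathbf 1,B)=k$. Replacing $\varepsilon_A$ by $s\varepsilon_A$ multiplies $\gamma$ and $p$ by $s^{-1}$. By (15), it multiplies $\varepsilon_B$ by $s^2$. A suitable $s\in k^\times$ makes the two forms agree. ∎

**Remark 5.5.** For simple symmetric Frobenius $A$, we have $m\Delta=z\cdot1$ for a scalar $z$, and $\dim A=z\,\varepsilon\eta$. So $A$ is special exactly when $\dim A\ne0$. This recovers the conclusion of [KR, Thm. 3.21].

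All structures in Definition 5.1 decompose over finite products. By (Q1), part 1 therefore gives a Cardy algebra for every exact symmetric Frobenius algebra. This includes all special ones, and so contains [KR, Thm. 3.18].

### 5.4 Proof of Corollary C

By [FS1], the algebras underlying consistent systems of bulk correlators are the modular invariant commutative symmetric Frobenius algebras.

Let $\mathcal M$ be an indecomposable pivotal exact module category. The internal endomorphism algebra $A$ of a nonzero object is symmetric Frobenius [Sh3], and $\mathcal M\simeq\mathcal C_A$. By (Q1), $A$ is simple. By Theorem B, the full centre $Z(A)$ of $\mathcal M$ is a simple modular invariant commutative symmetric Frobenius algebra.

Conversely, such an algebra is Lagrangian by Theorem A. By parts (a) and (c) of the first main theorem of [SY2], a Lagrangian algebra is the full centre of an indecomposable exact module category, unique up to equivalence, and this module category is pivotal if the algebra is symmetric Frobenius. ∎

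## 6. Proof of Theorem D

Write $\mathfrak u=u_q(\mathfrak{sl}_2)$. Let $H$ be the Hopf algebra of dimension $\ell^3$ generated by $E$, $F$ and a grouplike element $K$, with

$$K^\ell=1,\quad E^\ell=F^\ell=0,\quad KE=q^2EK,\quad KF=q^{-2}FK,\quad EF=FE,$$

$$\Delta E=E\otimes K+1\otimes E,\qquad\Delta F=F\otimes1+K^{-1}\otimes F.$$

The element $K$ is a pivot, and $(\sum_iK^i)E^{\ell-1}F^{\ell-1}$ is a two-sided integral. In the basis $E^aF^bK^c$, the right and left integrals $\mu^r,\mu^l\in H^*$ are the coefficients of $E^{\ell-1}F^{\ell-1}K$ and $E^{\ell-1}F^{\ell-1}K^{-1}$, respectively. Thus $\mu^r(Kx)=\mu^l(K^{-1}x)$ for all $x\in H$. By [BBG, Thm. 1], these two forms define the nondegenerate right and left modified traces. So $\operatorname{Rep}H$ is spherical.

The Hopf algebra $\mathfrak u$ is a cocycle deformation of $H$ [Ma]. By [MO], there are therefore braided equivalences

$$\mathcal Z(\operatorname{Rep}H)\simeq\mathcal Z(\mathcal C)\simeq\mathcal C\boxtimes\overline{\mathcal C}.$$

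They preserve twists, because two ribbon structures differ by a central grouplike element of $\mathfrak u\otimes\mathfrak u$, and the only such element is $1$.

Let $B$ be the full centre of the unit object of $\operatorname{Rep}H$. By Theorem B, it is a simple modular invariant commutative symmetric Frobenius algebra. As a Yetter–Drinfeld algebra, $B$ is $H$ with the adjoint action and the left regular coaction.

Let $\xi$ be the character of $H$ with $\xi(K)=q$ and $\xi(E)=\xi(F)=0$. Then $b\mapsto b_{(1)}\xi(b_{(2)})$ is an automorphism of this Yetter–Drinfeld algebra. It defines a $\mathbb Z/\ell$-grading with $\deg E=\deg K=1$ and $\deg F=0$. For $0\le i<\ell$, let $B_i$ be the component of degree $2i$. Each $B_i$ has dimension $\ell^2$, since $K$ is invertible.

The form $\varepsilon_B$ is a comodule map, hence a multiple of $\mu^l$. It is therefore supported in degree $-2$, that is, on $B_{\ell-1}$.

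**Part 1.** Transport $B$ to $\mathcal C\boxtimes\overline{\mathcal C}$, and suppose $B\cong Z(A)$ with $A\in\mathcal C$ separable. Then $A$ is exact. It is indecomposable because $B$ is haploid. By (Q1) it is simple.

Let $X\in\mathcal C$ be nonzero and projective. By separability, the bimodule $X^+A$ is a summand of the free bimodule on the projective object $XA$. So it is projective, hence injective. The functor $\Gamma$ preserves injectives, being right adjoint to an exact functor. By (3) and duality, $\Gamma(X^+A)\cong X^+B$.

Thus $(X\boxtimes\mathbf 1)\otimes B$ is a projective $\mathfrak u\otimes\mathfrak u$-module. Its restriction to the second factor is $B^{\oplus\dim X}$, so $B$ is projective over the second factor. Using $X^-$ instead, $B$ is projective over the first factor. The same holds for its summand $B_0$.

The principal block of $\mathfrak u$ has two simple modules $S_0=\mathbf 1$ and $S_1$, of dimensions $1$ and $\ell-1$. Both projective covers have class $2[S_0]+2[S_1]$. Let $e_0,e_1$ be corresponding primitive idempotents, and put $n_{ab}=[B_0:S_a\boxtimes S_b]$.

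The module $(e_a\otimes1)B_0$ is projective over the second factor, so $n_{a0}=n_{a1}$ and this number is even. Symmetrically, $n_{0b}=n_{1b}$. Since $B_0$ contains the unit, all four numbers are at least $2$. Hence

$$\operatorname{FPdim}B_0\geq2\big(1+(\ell-1)\big)^2=2\ell^2.$$

This contradicts $\operatorname{FPdim}B_0=\ell^2$.

**Part 2.** Put

$$B'=\bigoplus_{i=0}^{\ell-1}B_i\,x^i\ \subset\ B\otimes\mathbb C[x]/(x^\ell).$$

This is a commutative algebra with the same underlying object as $B$. So it is haploid and has trivial twist. The form $\varepsilon_B$ induces the same pairing on $B'$ as on $B$, namely the pairing of $B_i$ with $B_{\ell-1-i}$. Hence $B'$ is symmetric Frobenius. It is not simple, because $\bigoplus_{i>0}B_ix^i$ is a nonzero proper ideal.

By dinaturality, $j_B$ vanishes on $B_aB_b^*$ for $a\neq b$. So $\chi_B$ and $\chi_{B'}$ depend only on the products $B_0B_b\to B_b$, which are the same in both algebras. Thus $\chi_{B'}=\chi_B$, and $B'$ is modular invariant. ∎
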